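\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof for $r$-gaps between zeta zeros]{A short proof of the density results for $r$-gaps between zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao recently showed that a positive proportion of the $r$-gaps $\gamma_{n+r}-\gamma_n$ between zeta zeros are longer than $1+\Theta r^{-\alpha}$ times the average, and a positive proportion are shorter than $1-\vartheta r^{-\alpha}$ times the average. Here $\alpha=2/3$, or $\alpha=1/2$ on the Riemann hypothesis. We give a short proof from the explicit formula and Selberg's zero-density estimate. It uses no moments of $S(t)$, and the zeros off the critical line are handled by a single first-moment bound. The resulting constants improve on Zhao's and can be checked by hand.
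\end{abstract}

\maketitle

\section{Introduction}

We write $\rho=\beta+i\gamma$ for the non-trivial zeros of the Riemann zeta-function, always counted with multiplicity, and $0<\gamma_1\le\gamma_2\le\ldots$ for their positive ordinates. By the Riemann--von Mangoldt formula
\begin{equation}\label{RvM}
\#\{n:\gamma_n\le T\}=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T),
\end{equation}
an \emph{$r$-gap} $\gamma_{n+r}-\gamma_n$ at height $T$ has mean length $2\pi r/\log T$. We are concerned with deviations from the mean that occur with positive density. As in \cite{Zha26}, put
\[
D(\lambda,r,T):=\frac{2\pi}{T\log T}\,\#\Big\{n:\ \gamma_n\in[T,2T],\ \gamma_{n+r}-\gamma_n\le\frac{2\pi\lambda r}{\log T}\Big\},
\]
let $D^+(\lambda,r)$ and $D^-(\lambda,r)$ be its upper and lower limits as $T\to\infty$, and set
\[
\wt\lambda_r:=\sup\{\lambda:D^+(\lambda,r)<1\},\qquad \wt\mu_r:=\inf\{\mu:D^-(\mu,r)>0\}.
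\]

The inequalities $\wt\mu_1<1<\wt\lambda_1$ go back to Selberg. A proof by Heath-Brown appears in \cite[\S9.26]{Tit86}, and Simoni\v{c}, Trudgian and Turnage-Butterbaugh \cite{STT22} extracted numerical values from it. On the Riemann hypothesis (RH) one has $\wt\lambda_1>1.6989$ by Wu \cite{Wu14} and $\wt\mu_1\le1/2$ by Durkan and Pearce-Crump \cite{DPC26}. See also Lamzouri \cite{Lam26} for recent work on small gaps between consecutive zeros.

For general $r$, Selberg \cite[p.~355]{Sel89} announced that relative deviations of order $r^{-2/3}$, or $r^{-1/2}$ on RH, occur infinitely often in both directions. Proofs were given by Conrey and Turnage-Butterbaugh \cite{CTB18} on RH and by Inoue \cite{Ino24} in general, and the conditional constants were improved in \cite{IKT25}. Zhao \cite{Zha26} then replaced ``infinitely often'' by ``with positive density''. Our purpose is to give a simpler proof of this theorem.

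\begin{theorem}[Zhao]\label{thm1}
Let $\alpha=2/3$, or assume RH and let $\alpha=1/2$. For some absolute constants $\Theta,\vartheta>0$ and every $r\ge1$,
\[
\wt\lambda_r\ge1+\frac{\Theta}{r^\alpha}\qquad\text{and}\qquad\wt\mu_r\le1-\frac{\vartheta}{r^\alpha}.
\]
\end{theorem}

We also recover the explicit version \cite[Theorem 2]{Zha26}, with larger constants in every case.

\begin{theorem}\label{thm2}
The following values are admissible in Theorem~\ref{thm1}. Those of \cite{Zha26} are shown in brackets.
\[
\begin{array}{l|ll|ll}
 & \multicolumn{2}{c|}{\Theta} & \multicolumn{2}{c}{\vartheta}\\ \hline
\text{unconditionally, all } r & 4\cdot10^{-6} & [2.36\cdot10^{-6}] & 4\cdot10^{-6} & [2.36\cdot10^{-6}]\\
\text{unconditionally, large } r & 0.021 & [0.01834] & 0.021 & [0.01834]\\
\text{on RH, all } r & 0.23 & [0.2160] & 0.17 & [0.1638]\\
\text{on RH, large } r & 0.31 & [0.2643] & 0.31 & [0.2643]
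\end{array}
\]
\end{theorem}

Both theorems follow from one criterion.

\begin{theorem}\label{thm3}
Let $r\in\mathbb N$ and $\lambda,\kappa>0$, and let $m$ be an odd positive integer. Define $\sigma>0$ by
\begin{equation}\label{sigma}
\sigma^2=2\kappa^2\int_0^1u\left(\frac{\sinh(1-u)}{\sinh1}\cdot\frac{\sin\pi\nu u}{\pi\nu u}\right)^2\md u,\qquad\nu:=\lambda r\kappa.
\end{equation}
Then $D^-(\lambda,r)>0$ and $D^+(\lambda,r)<1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\kappa(m+40)\le1/100$ and $|1/\lambda-1|<0.99\,\sigma\sqrt m-42\kappa^2(m+40)^2$;
\item[(b)] RH holds, $\kappa(m+3)\le2$ and $|1/\lambda-1|<0.99\,\sigma\sqrt m$.
\end{enumerate}
\end{theorem}

Note that $\sigma\le\kappa$, and that $\sigma\asymp\kappa$ when $\nu$ is bounded. To obtain Theorem~\ref{thm1}, take $\kappa=c/r$ with a small constant $c$, and take $m\asymp r^{2/3}$ in (a) or $m\asymp r$ in (b).

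The proof in \cite{Zha26} follows Tsang \cite{Tsa86}. With $S(t)=\pi^{-1}\arg\zeta(1/2+it)$, a smoothed form of $S(t+h)-S(t)$ is written as a sum over primes plus a sum over the zeros off the critical line, and high moments of the two sums are compared. The moments of the zero sum depend on high moments of $S(t+h)-S(t)$, which in turn depend on Selberg's approximation to $S(t)$. Two mean-square estimates are then needed, one to remove the smoothing and one to count large gaps.

We keep Tsang's plan of playing the primes against the zero-density estimate, which is the source of the exponent $2/3$. Two observations remove the rest of the machinery. First, we smooth with a positive kernel whose derivatives are bounded pointwise in terms of the kernel itself. Moving a zero onto the critical line then changes its contribution by a small \emph{relative} error. Such errors can be summed without knowing how the zeros cluster, and the rare zeros far from the line are dealt with in $L^1$. Second, the smoothing never has to be removed. If almost no $r$-gap is short, then almost every short interval holds at most $r$ zeros, and this inequality survives averaging against a positive kernel. Long gaps are treated in the same way.

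Several of our tools are borrowed. The kernel is, up to normalization, an extremal function for the Poisson kernel used by Carneiro, Chirre and Milinovich \cite{CCM19}. Lemma~\ref{moments} is the theorem of Hughes and Rudnick \cite{HR02} for our test function, and we include its proof. Lemma~\ref{tails} is an instance of the Chebyshev--Markov method; a polynomial with prescribed sign is also combined with H\"older's inequality in \cite{DPC26}. Sums over zeros are compared with sums over ordinates by Maples and Rodgers \cite{MR14}, who use $L^k$ estimates.

Apart from \eqref{RvM} and Mertens' estimate, the proofs use two known results. The first is Selberg's density theorem \cite[Theorem 1]{Sel46}, with the constant of \cite[Lemma 1]{STT22}: for all large $T$ and all $\delta\ge0$,
\begin{equation}\label{density}
\#\{\rho:\ T<\gamma\le2T,\ \beta>\tfrac12+\delta\}\le643\,T^{1-\delta/4}\log T.
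\end{equation}
The second is the Guinand--Weil explicit formula \cite[Lemma 1]{GG07}. Write $\wh f(u)=\int_{\mathbb R} f(x)e^{-iux}\md x$. If $f$ is entire, real on $\mathbb R$, and $O((1+|z|)^{-2})$ for $|\Im z|\le1$, then
\begin{multline}\label{explicit}
\sum_\rho f\Big(\frac{\rho-1/2}{i}\Big)=f(i/2)+f(-i/2)+\frac1{2\pi}\int_{\mathbb R}f(x)\Big(\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{ix}2\Big)-\log\pi\Big)\md x\\
-\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(\wh f(\log n)+\wh f(-\log n)\big).
\end{multline}

In \S\ref{sec:setup} we define a sum $X(t)$ over zeros and a sum $Y(t)$ over ordinates, and reduce the problem to the fluctuations of $Y(t)$. We show in \S\ref{sec:moments} that $X(t)$ fluctuates, and in \S\ref{sec:compare} that it is close to $Y(t)$. The proofs are completed in \S\ref{sec:complete}.

Throughout, $r,\lambda,m$ and $\kappa\in(0,1/2]$ are fixed while $T\to\infty$, and implied constants may depend on them. We put $L=\log T$, $h=2\pi\lambda r/L$ and $x_+=\max(x,0)$.

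\section{Setup and reduction to a smoothed count}\label{sec:setup}

\subsection{The test function}
Consider the even entire function
\[
K(z):=\frac{\cosh1-\cos z}{\pi(1+z^2)\sinh1},
\]
which is positive on the real line.

\begin{lemma}\label{kernel}
We have $\wh K(u)=\sinh((1-|u|)_+)/\sinh1$. Moreover, $|K^{(j)}(x)|\le3.2^jK(x)$ for all real $x$ and all $j\ge0$.
\end{lemma}

\begin{proof}
Let
\[
H(z)=\int_0^1e^{-(1+iz)u}\md u=\frac{1-e^{-1-iz}}{1+iz},\qquad\text{so that}\qquad K(z)=\frac{H(z)H(-z)}{\pi(1-e^{-2})}.
\]
The convolution theorem gives the formula for $\wh K$. For $j\ge1$, integration by parts and the inequality $u^j\le u$ give
\[
|(1+ix)H^{(j)}(x)|\le e^{-1}+\int_0^1ju^{j-1}e^{-u}\md u\le e^{-1}+\int_0^1ju^{j-1}e^{-u^j}\md u=1.
\]
On the other hand $|(1+ix)H(x)|\ge1-e^{-1}>1/1.6$. Hence $|H^{(j)}(x)|\le1.6^j|H(x)|$ for all $j\ge 0$, and Leibniz's rule finishes the proof.
\end{proof}

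Our test function is the average
\[
F(z):=\frac{\kappa}{2\pi\lambda r}\int_{-\pi\lambda r}^{\pi\lambda r}K(\kappa(z-v))\md v,\qquad\text{with}\qquad\wh F(\kappa u)=\wh K(u)\frac{\sin\pi\nu u}{\pi\nu u}.
\]
It does not depend on $T$. On the real line it is positive, has integral $1$, is $O((1+x^2)^{-1})$, and satisfies $|F^{(j)}|\le(3.2\kappa)^jF$. Taylor expansion about $x$ therefore gives $|F(x+iy)|\le e^{3.2\kappa|y|}F(x)$. Since the odd terms of the expansion are purely imaginary, it also gives our key inequality
\begin{equation}\label{key}
|\Re F(x+iy)-F(x)|\le g(y)F(x),\qquad g(y):=\cosh(3.2\kappa y)-1.
\end{equation}
With $y_\rho:=(\beta-1/2)L$, define
\[
X(t):=2\pi\sum_\rho F\big(L(\gamma-t)-iy_\rho\big),\qquad Y(t):=2\pi\sum_\rho F\big(L(\gamma-t)\big).
\]
The symmetry $\rho\mapsto1-\bar\rho$ shows that $X$ is real. On RH we have $X=Y$. If $N_h(x)$ denotes the number of ordinates in $[x-h/2,x+h/2]$, a change of variable gives
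\begin{equation}\label{Y}
Y(t)=\frac1{\lambda r}\int_{\mathbb R}K(x)\,N_h\Big(t+\frac{x}{\kappa L}\Big)\md x.
\end{equation}

\subsection{From $Y(t)$ to $r$-gaps}
Fix a smooth function $\phi$ with compact support in $(1,2)$, such that $0\le\phi\le2$ and $\int\phi=1$. From now on $t$ is a random variable with density $\phi(t/T)/T$, and $\PP$ and $\E$ refer to $t$. The density is at most $2/T$, and $t$ stays at distance $\gg T$ from the endpoints of $[T,2T]$. Let $B_M$ be the event that no ordinate lies within $M/L$ of $t$.

\begin{lemma}\label{gaps}
Write $D=D(\lambda,r,T)$. For each fixed $M>0$,
\begin{align}
\E(Y-1/\lambda)_+&\le2D+o(1),\label{small}\\
\lambda\,\E(1/\lambda-Y)_+&\le\PP(N_h(t)<r)+o(1)\le\PP(B_M)+2rM(1-D)+o(1).\label{large}
\end{align}
\end{lemma}

\begin{proof}
If $f(x)\ll\log(|x|+2)$ uniformly in $T$, then
\[
\int_{\mathbb R} K(x)\,\E f\Big(t+\frac x{\kappa L}\Big)\md x=\E f(t)+O(LT^{-1/2}).
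\]
Indeed, for $|x|\le\sqrt T$ the shift changes the density of $t$ by $O(T^{-3/2})$, and for larger $|x|$ we use $K(x)\ll x^{-2}$. By \eqref{RvM} this applies to $f=(\pm(N_h-r))_+$. Since $K$ is a probability density, \eqref{Y} yields
\[
\lambda r\,\E\big(\pm(Y-1/\lambda)\big)_+\le\E\big(\pm(N_h(t)-r)\big)_++o(1).
\]

If $N_h(t)=r+j$ with $j\ge1$, then each of the first $j$ ordinates in $[t-h/2,t+h/2]$ begins an $r$-gap of length at most $h$. There are $DTL/2\pi$ such ordinates in $[T,2T]$, and each lies in this interval with probability at most $2h/T$. Thus $\E(N_h(t)-r)_+\le2\lambda rD$, which proves \eqref{small}.

The first inequality in \eqref{large} holds because $(r-N_h)_+\le r\one_{N_h<r}$. Suppose that $N_h(t)<r$, and let $n$ be the last index with $\gamma_n<t-h/2$. Then $\gamma_{n+r}>t+h/2$, and $\gamma_n\in[T,2T]$ by \eqref{RvM}. So $n$ is one of the $(1-D+o(1))TL/2\pi$ indices with $\gamma_n\in[T,2T]$ and $\gamma_{n+r}-\gamma_n>h$. Unless $B_M$ occurs, $t$ lies within $M/L$ of one of $\gamma_n,\ldots,\gamma_{n+r}$. For a given $n$ this has probability at most $4(r+1)M/(TL)$. Summing over $n$ proves \eqref{large}.
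\end{proof}

\section{Moments of $X(t)$}\label{sec:moments}

Put $G=(X-1)/\sigma$, with $\sigma$ as in \eqref{sigma}.

\begin{lemma}\label{moments}
If $J$ is even and $J\kappa<2$, then the first $J$ moments of $G$ tend to those of a standard Gaussian.
\end{lemma}

\begin{proof}
Apply \eqref{explicit} to $f(z)=2\pi F(L(z-t))$. The terms $f(\pm i/2)$ are $O(T^{1.6\kappa-2})$. The factor multiplying $f(x)$ in the integral is $\log(|x|+2)+O(1)$ by Stirling's formula. Hence
\[
X(t)=1+W(t)+O(1/L),
\]
where
\[
W(t)=\sum_{n\le T^\kappa}a_n\cos(t\log n),\qquad a_n=-\frac{2\Lambda(n)}{L\sqrt n}\,\wh F\Big(\frac{\log n}L\Big).
\]
As $J$ is even, it suffices to prove the assertion for $W/\sigma$.

For $j\le J$, the power $W^j$ is a combination of terms $(a/b)^{it}$ with positive integers $a,b$ and $ab\le T^{j\kappa}$. The absolute values of the coefficients have sum $O(T)$. If $a\ne b$, then
\[
T|\log(a/b)|\ge \frac{T}{2\min(a,b)}\ge\tfrac12T^{1-j\kappa/2},
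\]
so $\E(a/b)^{it}\ll T^{-2}$ by the rapid decay of $\wh\phi$. Only the terms with $a=b$ remain, and unique factorization gives
\[
\E W^j=\E\Big(\sum_p\xi_p\Big)^j+o(1),\qquad\xi_p:=\sum_{\ell\ge1}a_{p^\ell}\cos(\ell U_p),
\]
where the $U_p$ are independent and uniform on $[0,2\pi]$. The $\xi_p$ are independent, have mean zero, and are uniformly $O(1/L)$. By Mertens' estimate and partial summation, their total variance is
\[
\frac12\sum_na_n^2=2\int_0^\kappa u\,\wh F(u)^2\md u+o(1)=\sigma^2+o(1).
\]
The cumulant of $\sum_p\xi_p$ of any fixed order $k\ge3$ is therefore $\ll\sum_p\E|\xi_p|^k\ll L^{2-k}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{tails}
Let $m$ be odd, and let $A^\pm$ be the event $\pm(X-1)>0.99\,\sigma\sqrt m$. If $\kappa(m+3)<2$, then $\liminf_{T\to\infty}\PP(A^\pm)>0$. If $\kappa(m+2)<1$, then $\PP(A^\pm)\ge10^{-5}2^{-m}$ for all large $T$.
\end{lemma}

\begin{proof}
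The polynomial
\[
q(x)=x^{m-1}(x+\sqrt m)^2(x-0.99\sqrt m)
\]
has Gaussian mean $0.02\sqrt m\,m!!$, where $m!!=1\cdot3\cdots m$. It is non-positive for $x\le0.99\sqrt m$. For $x>0$ it is at most $2x^{m+2}$, because $(1+u)^2(1-u/2)\le2$ for $u=\sqrt m/x>0$. Evaluating $\E q(\pm G)$ by Lemma~\ref{moments}, we find that
\begin{equation}\label{tail}
\E\big(|G|^{m+2}\one_{A^\pm}\big)\ge0.01\sqrt m\,m!!-o(1).
\end{equation}
Since $\E G^{m+3}$ is bounded, H\"older's inequality gives the first claim. If $\kappa(m+2)<1$, then $\E G^{2m+4}\to(2m+3)!!$, and Cauchy--Schwarz gives
\[
\PP(A^\pm)\ge10^{-4}\,\frac{m\,(m!!)^2}{(2m+3)!!}-o(1).
\]
The fraction equals $1/15$ at $m=1$. Passing from $m$ to $m+2$ multiplies it by $(m+2)^3/(m(2m+5)(2m+7))>1/4$. It is therefore at least $\frac2{15}2^{-m}$.
\end{proof}

\section{Comparing $X(t)$ with $Y(t)$}\label{sec:compare}

We shall use two immediate bounds. The first comes from the density of $t$, and the second from \eqref{RvM}:
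\begin{equation}\label{trivial}
\E F\big(L(\gamma-t)\big)\le\frac2{TL},\qquad\sum_{\gamma\notin(T,2T]}F\big(L(\gamma-t)\big)\ll\frac1T.
\end{equation}

\begin{lemma}\label{compare}
Let $\kappa\le1/100$, fix $y_0\ge32$, and put $\eps=g(y_0)$. There is a function $Z(t)\ge0$ such that
\[
|X-Y|\le\eps Y+Z\qquad\text{and}\qquad\E Z\le2\cdot10^4\,\eps\,e^{-y_0/4}+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{key}, the first inequality holds with
\[
Z(t)=2\pi\sum_\rho\big(g(y_\rho)-\eps\big)_+F\big(L(\gamma-t)\big).
\]
Since $g(y_\rho)\le T^{1.6\kappa}$, the zeros with $\gamma\notin(T,2T]$ contribute $o(1)$. Among the others, at most $2\cdot643\,e^{-y/4}TL$ have $|y_\rho|>y$, by \eqref{density} and symmetry. So \eqref{trivial} gives
\[
\E Z\le8\pi\cdot643\int_{y_0}^\infty g'(y)e^{-y/4}\md y+o(1).
\]
For $y\ge y_0$ we have
\[
g'(y)/g(y)=3.2\kappa\coth(1.6\kappa y)\le3.2\kappa+2/y\le1/8.
\]
Hence $g'(y)\le\frac\eps8e^{(y-y_0)/8}$, and the integral is at most $\eps e^{-y_0/4}$.
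\end{proof}

The same estimates show that very long gaps cover little of $[T,2T]$.

\begin{lemma}\label{long}
We have $\lim_{M\to\infty}\limsup_{T\to\infty}\PP(B_M)=0$.
\end{lemma}

\begin{proof}
The event $B_M$ does not involve $\kappa$, so in this proof we may use any $\kappa\le1/100$. Clearly
\[
\PP(B_M)\le\E|1-X|+\E|X-Y|+\E(Y\one_{B_M}).
\]
The first term is at most $\sigma+o(1)\le\kappa+o(1)$ by Lemma~\ref{moments}. By \eqref{RvM} and \eqref{trivial} we have $\E Y\le2+o(1)$, so Lemma~\ref{compare} with $y_0=32$ bounds the second term by $9g(32)+o(1)$. On $B_M$ every ordinate satisfies $|L(\gamma-t)|>M$, so the argument that bounds $\E Y$ bounds the third term by $2\int_{|x|>M}F(x)\md x+o(1)$. Now let $T\to\infty$, then $M\to\infty$, and finally $\kappa\to0$.
\end{proof}

\section{Completing the proofs}\label{sec:complete}

\subsection{Proof of Theorem~\ref{thm3}}
In case (a), apply Lemma~\ref{compare} with $y_0=2.8(m+40)$, and put $c_0=10^{-5}2^{-m}$. The inequality $\cosh w-1\le\frac12w^2\cosh w$ and the hypotheses give
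\[
\eps\le41\kappa^2(m+40)^2<0.01,\qquad1/\lambda\le1+\kappa\sqrt m\le1.01,\qquad e^{-y_0/4}\le10^{-12}2^{-m}.
\]
In case (b) we may decrease $\kappa$ slightly, by continuity, so that $\kappa(m+3)<2$. Here $X=Y$, so we put $\eps=0$ and $Z=0$, and we take $c_0>0$ from the first part of Lemma~\ref{tails}.

In both cases we now have, for large $T$,
\[
\PP(A^\pm)\ge c_0,\qquad|X-Y|\le\eps Y+Z,\qquad\E Z\le\frac{c_0\eps}{100}+o(1),
\]
and
\[
\eta:=0.99\,\sigma\sqrt m-\Big|\frac1\lambda-1\Big|-\Big(\frac1\lambda+\frac1{100}\Big)\eps>0.
\]
On the event $A^\pm$,
\[
\pm(1\pm\eps)\Big(Y-\frac1\lambda\Big)\ge\pm\Big(X-\frac1\lambda\Big)-\frac\eps\lambda-Z\ge\eta+\frac\eps{100}-Z.
\]
Integrating over $A^\pm$ gives
\begin{equation}\label{final}
(1+\eps)\,\E\big(\pm(Y-1/\lambda)\big)_+\ge c_0\eta-o(1).
\end{equation}
With the upper sign, \eqref{small} yields $D^-(\lambda,r)\ge c_0\eta/3>0$. For the lower sign, use Lemma~\ref{long} to fix $M$ with $\limsup_{T\to\infty}\PP(B_M)<\lambda c_0\eta/2$. Then \eqref{large} yields $D^+(\lambda,r)<1$. This proves Theorem~\ref{thm3}, and with it Theorem~\ref{thm1}. \qed

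\subsection{Proof of Theorem~\ref{thm2}}
Insert $(\sin x/x)^2\ge1-x^2/3$ in \eqref{sigma} and use
\[
\int_0^1u\sinh^2(1-u)\md u=\frac{\cosh2-3}8,\qquad\int_0^1u^3\sinh^2(1-u)\md u=\frac{3\cosh2-11}{16}.
\]
This gives
\begin{equation}\label{sigmalower}
\sigma^2\ge\kappa^2(0.137-0.086\nu^2).
\end{equation}

\subsubsection{The unconditional case}
For arbitrary $r$, take $\kappa=4\cdot10^{-6}/r$ and an odd $m$ in $[40r^{2/3},42r^{2/3}]$. Then $m+40\le82r^{2/3}$, so the first condition in (a) holds. For $\lambda\le2$ we have $\sigma\ge0.37\kappa$ by \eqref{sigmalower}. The right side of the second condition is thus at least
\[
\big(0.99\cdot0.37\sqrt{40}\cdot4\cdot10^{-6}-42\,(82\cdot4\cdot10^{-6})^2\big)r^{-2/3}>4.7\cdot10^{-6}r^{-2/3}.
\]
Hence (a) holds for $\lambda=1\pm4\cdot10^{-6}r^{-2/3}$.

For large $r$, take $\lambda=1\pm0.021r^{-2/3}$, $\kappa=3/(4r)$ and an odd $m\sim r^{2/3}/64$. As $r\to\infty$ we have $\kappa(m+40)\to0$ and $\nu\to3/4$, so eventually $\sigma\ge0.223/r$. Then (a) holds because
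\[
0.99\cdot0.223/8-42\,(3/256)^2>0.0218>0.021.
\]

\subsubsection{The conditional case}
Take $m=2r+1$, $\kappa=1/(r+2)$ and $\lambda=1\pm\theta/\sqrt r$. Then $\kappa(m+3)=2$, $\nu=\lambda r/(r+2)$ and $\lambda^2rm\kappa^2=\nu(\lambda+3\nu)/2$. By \eqref{sigmalower}, condition (b) holds as soon as
\[
\theta^2<\psi(\lambda,\nu):=0.49\,\nu(\lambda+3\nu)(0.137-0.086\nu^2).
\]
For $0<\nu\le1.01$ the function $\psi$ is increasing in $\lambda$ and log-concave in $\nu$. It is therefore enough to test the smallest $\lambda$ and the endpoints of the range of $\nu$.

If $\lambda=1+0.23/\sqrt r$, then $\lambda\ge1$ and $0.4\le\nu\le1.01$, the last bound because $0.23\sqrt r\le0.01r+2.02$. The values $\psi(1,0.4)>0.0531$ and $\psi(1,1.01)>0.09$ both exceed $0.23^2$.

If $\lambda=1-0.17/\sqrt r$, then $\lambda\ge0.83$ and $0.276\le\nu\le1$. The values $\psi(0.83,0.276)>0.0292$ and $\psi(0.83,1)>0.09$ both exceed $0.17^2$.

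Finally, for $\theta=0.31$ and either sign, $\psi(\lambda,\nu)\to\psi(1,1)>0.0999>\theta^2$ as $r\to\infty$. \qed

\medskip
Two remarks complete the comparison with \cite{Zha26}.

\begin{remark}
The sample proportions given in \cite{Zha26} for $r=1$ can also be read off. We showed that $D^-(\lambda,1)\ge c_0\eta/3$. For a numerical proportion of large gaps, suppose that
\[
\sum_{\gamma_n\in[T,2T]}(\gamma_{n+1}-\gamma_n)^2\le(B+o(1))\frac{2\pi T}{L}.
\]
One may take $B=4\pi e^{99.8}$ by a theorem of Korol\"ev (see \cite[\S2.1]{STT22}), and $B=18$ on RH by \cite[Theorem 1]{Fuj90}. Heath-Brown's Cauchy--Schwarz argument gives $\PP(N_h(t)=0)^2\le4B(1-D)+o(1)$. By \eqref{large} and \eqref{final}, it follows that $1-D^+(\lambda,1)\ge(c_0\eta/3)^2/B$ for $\lambda\ge1$.

Unconditionally, for $\lambda=1\pm10^{-6}$, the parameters above give $c_0=10^{-5}2^{-41}$ and $\eta>3.6\cdot10^{-6}$. Hence
\[
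D^-(1-10^{-6},1)>10^{-24},\qquad D^+(1+10^{-6},1)<1-10^{-92}.
\]
On RH, for $\lambda=1\pm0.15$, they give $\eta>0.017$. H\"older's inequality in \eqref{tail} with $m=3$ allows $c_0=2\cdot10^{-14}<(0.03\sqrt3)^6/15^5$. Hence
\[
D^-(0.85,1)>10^{-16},\qquad D^+(1.15,1)<1-10^{-34}.
\]
All four bounds are stronger than those in \cite{Zha26}.
\end{remark}

\begin{remark}
The route in \cite{Zha26} passes through a lower bound, uniform in $h$, for the measure of the set where $S(t+h)-S(t)$ is large \cite[Theorem 3]{Zha26}. Our argument bypasses that intermediate result and does not reprove it.
\end{remark}

\end{document}
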